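\documentclass[floatfix,prl,aps,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\nn}{\nonumber\\}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\ea}{\end{eqnarray}}

\begin{document}

\title{Universal quantum simulator from a uniform Ising chain of
electrons on a helium film}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A row of electrons in identical double wells above a helium film
realizes an Ising chain whose transverse field is set by the film
thickness. We prove that this single control suffices for universal
quantum computation once the $1/r^3$ tail of the interaction is kept.
No longitudinal field, site-dependent parameter, or local addressing is
needed, and all spins start out aligned. Up to logarithmic factors, a
circuit of $G$ gates on $k$ qubits is reproduced to accuracy $\epsilon$
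by $k$ spins in a time $k^3G^2/\epsilon$. The best previous bounds for a
global transverse field are $k^2$ spins and a time
$k^{30}G^8/\epsilon^7$, and they require a specially designed coupling
graph with site-dependent fields. Universality persists for every power
law $1/r^\alpha$ with $\alpha\geq3$.
\end{abstract}

\maketitle

{\em Introduction}\quad
Since Feynman's work \cite{feynman}, two kinds of quantum simulator have
been distinguished. A universal one can imitate any local quantum
system, and is usually pictured with individually adjustable couplings.
A special-purpose one is much simpler but is built for one model.
Mostame and Sch\"utzhold \cite{mostame} proposed a device of the second
kind for the transverse-field Ising chain. Each spin is an electron in a
double well above a helium film, and the film thickness $h$ sets all
tunneling rates at once. In contrast to the individually gated electrons
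of \cite{platzman}, this set-up was regarded as unsuitable for universal
computation.

Global control is known to be universal when further resources are
available. These include several spin species
\cite{lloyd,benjamin,cesa}, fast rotations about several axes with
strictly nearest-neighbor couplings \cite{raussendorf}, or one locally
driven site \cite{menta}. The Lie-algebraic criterion of \cite{hu}
assumes two uniform fields and a third one which breaks the reflection
symmetry, and it leaves the efficiency open. The closest result is that
of Werner \cite{werner}, who showed that a single global transverse
field can run any circuit of $G$ gates on $k$ qubits to accuracy
$\epsilon$. His construction uses $O(k^2)$ spins on a designed graph,
static site-dependent fields, couplings $O(Gk^3/\epsilon)$, and a time
$O(G^{8+2\nu}k^{30+8\nu}\epsilon^{-7-2\nu})$ for any $\nu>0$.

In the following, we show that a completely uniform chain with one
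transverse field is already universal, and at much lower asymptotic
cost. The long-range tail of the interaction, normally treated as an
error, supplies the addressing.

{\em The model}\quad
We consider an open chain of $n$ spins ($\hbar=1$),
\bea
\label{H}
H(t)=-J\sum_{i<j}f(j-i)\,\sigma^z_i\sigma^z_j
-\Gamma(t)\sum_j\sigma^x_j\,,
\ea
with $J$ of either sign, in units where $4|J|=1$. The profile $f(r)$ is
positive and strictly decreasing on the positive integers, with
\bea
\label{f1}
f(1)=1\,,\quad
\tau=\sum_{r\geq2}f(r)\leq\frac14\,,\quad
\tau<2f(2)\,.
\ea
We also assume that it is efficiently computable and extends to a
bounded analytic function on ${\rm Re}\,z>1$ with
\bea
\label{f2}
\lim_{|z|\to\infty}z^\alpha f(z)={\rm const}>0\,,\quad\alpha>2\,.
\ea
Cauchy's estimate then gives $f(r)-f(r+1)=\Theta(r^{-\alpha-1})$, where
$\Theta$ means equality up to constant factors. Every power law
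$r^{-\alpha}$ with $\alpha\geq3$ qualifies, since
$\tau\leq\zeta(3)-1<0.21$ and $\tau/f(2)\leq8[\zeta(3)-1]<2$.
Our result is the following.

{\em Fix $f$ and $\Gamma_{\max}>0$. Take any circuit of $G\geq k$
two-qubit gates on $k\geq2$ qubits, let $0<\epsilon\leq1/2$, and put
$M=G/\epsilon$. There is a schedule $0\leq\Gamma(t)\leq\Gamma_{\max}$
of duration $T$ on a chain of length $n$, with}
\bea
\label{main}
n&=&O(k\log^2\!M\,\log\log M)\,,
\nn
T&=&O\big([n^3(n+G)^2+n^\alpha]/\epsilon\big)\,,
\ea
{\em such that evolving $\ket{\uparrow\uparrow\dots\uparrow}$ and
measuring the $\sigma^z_j$ reproduces the output distribution of the
circuit to total variation distance $\epsilon$.}

The schedule is computed in polynomial time from the circuit and one
sign pattern which depends on $M$ alone. The pattern needed for
(\ref{main}) can be found in quasi-polynomial time. A closed-form
pattern gives $n=k\,2^{O(\sqrt{\log M})}$ instead, with the same formula
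for $T$ and no such search.

{\em The analogue}\quad
As in \cite{mostame}, we keep one localized state per well, use the bare
Coulomb force, and let $h$ act on $\Gamma$ only. Let $L$ be the lattice
period, $\kappa L$ the separation of the two wells, and
$U_0=e^2/4\pi\varepsilon_0L$. If the double wells point along the chain,
two electrons $r=j-i$ periods apart have the energy
\bea
\label{collinear}
U={\rm const}-\frac{U_0\kappa}{2}\,
\frac{\sigma^z_j-\sigma^z_i}{r^2-\kappa^2}
-\frac{U_0\kappa^2}{2}\,
\frac{\sigma^z_i\sigma^z_j}{r(r^2-\kappa^2)}\,.
\ea
For nearest neighbors, the linear terms cancel in the bulk
\cite{mostame}. Summed over all $r$, however, they leave a longitudinal
field of order $J/(\kappa j)$ at distance $j\ll n$ from an end. We
remove it by turning each double well perpendicular to the chain, which
gives
\bea
\label{perp}
U={\rm const}+\frac{U_0}{2}
\left[\frac1r-\frac1{\sqrt{r^2+\kappa^2}}\right]
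\sigma^z_i\sigma^z_j\,.
\ea
This is of the form (\ref{H}) with $J<0$ and $\alpha=3$. The bracket is
decreasing and equals $(1-\theta_r)\kappa^2/2r^3$ with
$0\leq\theta_r\leq3\kappa^2/4r^2$. For $\kappa\leq1/4$, we thus have
$\tau<0.22$ and $2f(2)>0.24$, so (\ref{f1}) and (\ref{f2}) hold. The
dimensions suggested in \cite{mostame} correspond to
$\kappa\approx0.11$. A temporary uniform electric field across the chain
prepares the aligned state.

{\em Resonant pulses}\quad
We label a configuration by its set $S$ of down spins, and write $E_S$
for its energy under the Ising term $V$ in (\ref{H}). Flipping spin $j$
changes the energy by $\pm\omega_S(j)$, where
\bea
\label{omega}
\omega_S(j)&=&|1+\tau-F_S(j)|\,,
\nn
F_S(j)&=&b(j)+b(n+1-j)+\sum_{i\in S\setminus\{j\}}f(|i-j|)\,.
\ea
Here $b(j)=\frac12\sum_{r\geq j}f(r)$ accounts for the spins missing
beyond an end. In particular, $b(1)=(1+\tau)/2$ and $b(2)=\tau/2$.

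The schedule consists of segments
\bea
\label{pulse}
\Gamma(t)=2\Omega\,[1+\cos(\nu t+\phi)]\geq0\,.
\ea
Let $\cal C$ be a set of configurations which is closed under certain
wanted flips, and let the interval $I$ contain $\nu$ and the frequencies
of these flips. We call the segment {\em selective} if, starting from
$\cal C$, every flip has frequency at least $\Delta$ and every unwanted
flip has frequency at distance at least $\Delta$ from $I$. Below,
$\Delta>0$ will depend on $f$ only. We claim that a selective segment of
duration $t$ acts on the span of $\cal C$ like
\bea
\label{rwa}
V-\Omega\sum_{\rm wanted}
\left(e^{-i(\nu t+\phi)}\ket{\rm upper}\bra{\rm lower}
+{\rm h.c.}\right),
\ea
up to an error $O(n\Omega+n\Omega^2t)$ in norm.

To see this, let $X=\sum_j\sigma^x_j$ and define
$X[u]=\sum_j\sigma^x_j\,u(D_j)$, where the diagonal operator $D_j$ is
the energy change upon flipping $j$. Flipping $l\neq j$ shifts $D_j$ by
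$\pm f(|j-l|)$. For bounded Lipschitz functions $u,u'$, the $(j,l)$ term
of $[X[u],X[u']]$ is therefore $O(f(|j-l|))$, or $O(1)$ if $j=l$. Hence
both $X[u]$ and this commutator have norm $O(n)$.

Write $\Gamma=\Omega\sum_\mu a_\mu$ with $\mu\in\{0,\pm\nu\}$, $a_0=2$,
and $a_{\pm\nu}=e^{\mp i(\nu t+\phi)}$. Put $I_0=\{0\}$ and
$I_{\pm\nu}=\pm I$. Let $\chi_\mu(\xi)$ vanish on $I_\mu$, equal
$1/(\xi-\mu)$ at distance at least $\Delta$ from $I_\mu$, and be linear
in between. Then $W=\Omega\sum_\mu a_\mu X[\chi_\mu]$ is anti-Hermitian
with norm $O(n\Omega)$, and
\bea
Y=[V,W]-i\dot W=\Omega\sum_\mu a_\mu X[(\xi-\mu)\chi_\mu]\,.
\ea
In the frame $\psi=e^W\psi'$, the Hamiltonian is exactly
\bea
V+\int_0^1d\theta\,e^{-\theta W}Ye^{\theta W}-e^{-W}\Gamma Xe^W\,.
\ea
It differs from $V+Y-\Gamma X$ by at most
$\frac12\|[W,Y]\|+\|[W,\Gamma X]\|=O(n\Omega^2)$. By selectivity,
$V+Y-\Gamma X$ leaves the span of $\cal C$ invariant and equals
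(\ref{rwa}) there. This proves the claim.

We will have to perform flips with two known frequencies, differing by
$\delta$, in the same step. This is possible exactly within (\ref{rwa}),
for any $\delta$, using two segments of duration $O(1/\Omega)$. If
$\delta\geq4\Omega$, we apply a resonant $\pi$-pulse at each frequency
with the amplitude $\delta/\sqrt{16m^2-4}$. The other transition then
makes $m$ full turns (the $2\pi k$ method \cite{berman}), and a suitable
integer $m$ places the amplitude in $[\Omega/\sqrt5,\Omega]$. If
$\delta<4\Omega$, we drive at the mean frequency, where the
rotating-frame Hamiltonians are $\pm\delta\sigma^z/4-\Omega\sigma^x$.
The rotation axis is tilted by more than $45^\circ$, so the north pole
of the Bloch sphere reaches the equator. At that moment we shift $\phi$
by $\pi$. This reflects the axis in the equatorial plane, so the new
orbit passes through the south pole. The two Hamiltonians are conjugate
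under $\sigma^x$, and hence both transitions are inverted.

{\em Moving down spins}\quad
We call a maximal run of down spins a {\em rod}. All our rods have
length at most 13. We fix a large integer $g$, depending on $f$ only,
and set $s=g^4$. In estimates containing $g$ or $s$, the symbols $O$,
$o$, and $\Theta$ refer to $g\to\infty$ and are uniform in $n$.

For now, all rods are at least $s/4$ away from the ends. The gaps
between rods are at least $s/4$, except for one gap or two adjacent
gaps, which are at least $g/2$. Rods not bordering these exceptional
gaps are called {\em idle} and have length 1 or 2. A gap is {\em tight}
if it lies in $[g/2,2g]$ and {\em loose} if it lies in $[g^2/2,2g^2]$.

An {\em edge of class} $m\geq1$ is an up spin next to a rod of length
$m$, or an end spin of a rod of length $m+1$. Flipping it changes the
length between $m$ and $m+1$. By (\ref{omega}), its frequency is
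\bea
\label{edge}
\omega=\tau_m-\varphi(j)\,,\qquad\tau_m=\sum_{r>m}f(r)\leq\frac14\,,
\ea
where $\varphi=o(1)$ is the part of $F_S$ due to the other rods and the
ends. Interior spins of rods have $F_S\geq2$, and all remaining sites
have $F_S\leq(1+\tau)/2+o(1)$. Their frequencies therefore exceed $1/2$.
Since the $\tau_m$ are distinct and positive, an edge competes only with
edges of its own class. These sit at the opposite end of the same rod,
or on other rods of length $m$ or $m+1$.

The following flips of class $m$ are selective.

(a) The rod forms a tight pair with a partner of length
$m'\notin\{m,m+1\}$, and all other gaps are at least $g^2/2$.

(b) The rod is separated from a tight pair by a loose gap.

(c) The rod is an outer member of a triple whose two gaps lie in
$[g/2,2g^2]$, and neither of the other members has length $m$ or $m+1$.

Consider first the competitors on other rods. On idle rods,
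$\varphi=O(s^{1-\alpha})=o(g^{-2\alpha})$ because $\alpha>2$. In case
(a), the wanted edge has $\varphi=\Theta(g^{-\alpha})$, while any rod
outside the pair has $\varphi=O(g^{-2\alpha})$. In case (b), the wanted
edge has $\varphi=\Theta(g^{-2\alpha})$, while the pair has
$\varphi=\Theta(g^{-\alpha})$. In case (c), the wanted edge has
$\varphi$ at least of order $g^{-2\alpha}$, and only idle rods compete.

The two ends of the same rod are distinguished by the slope of
$\varphi$. In case (a), the partner produces a slope
$\Theta(g^{-\alpha-1})$, and a third rod adds $O(g^{-2\alpha-2})$. In
cases (b) and (c), both nearby rods lie on one side and produce a slope
at least of order $g^{-2\alpha-2}$. Idle rods and the ends contribute
only $O(s^{-\alpha})$. Thus all these flips are selective for large $g$.
They remain so if the idle rods are in a superposition of lengths 1 and
2, which shifts $\varphi$ by $O(s^{-\alpha})$.

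{\em The head}\quad
As in \cite{lloyd,benjamin}, we operate on the data with a movable
marker. Our {\em head} is a pair of rods $A,B$ of lengths $(1,4)$ with
a gap $g+O(1)$. A rod hops by growing at one end and shrinking at the
other. By (a), the head can walk in either direction. By (a) and (b), it
can also take along a third rod at a loose distance.

The head passes a rod $C$ of known length 1 or 2 on its right by a relay.
It first walks up to the distance $g^2$, and $C$ is grown to length 7 by
(b). Using (c), $A$ hops to the left until its gap is $g^2$, and then
$C$ hops to the left until its gap is $g$. Using (a), $B$ is shrunk to
length 1, and then $C$ to length 4. The pair $B,C$ is the new head.
Finally, $A$ is given length 1 or 2, as we wish, and the triple is moved
until $A$ occupies the original place of $C$. Run backwards, the relay
passes a rod on the left. Only classes $m\leq7$ occur.

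The head also holds a two-qubit register. At a distance of at least
$s/4$ from all other rods, it can be {\em parked} with the value
$v\in\{0,1,2,3\}$ by changing its lengths along the path
\bea
\label{park}
(1,4)\to(1,10+v)\to(9,10+v)\,,
\ea
one spin at a time. These flips are of type (a), and so are the flips
$v\leftrightarrow v+1$ between parked states.

We will use superpositions in which one branch moves while the others
are parked, possibly elsewhere. The parked branches are not disturbed.
Indeed, a parked head has only edges of class $m\geq8$. The only flips
of such classes that we drive are those of (\ref{park}) and
$v\leftrightarrow v+1$. At the gap $g+O(1)$, their frequency
\bea
\omega=\tau_m-[m'+o(1)]f(g)
\ea
identifies both the class $m$ and the partner length $m'$. The parked
state $v$ has $(m,m')=(8,10+v)$, $(9,10+v)$, $(9+v,9)$, and $(10+v,9)$.
The first part of (\ref{park}) has $m'=1$ and so matches none of these.
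Its last flip has $(8,10+v)$ and matches only the value $v$. The flip
$v\leftrightarrow v+1$ has $(10+v,9)$ and matches only these two values.

{\em Storing the qubits}\quad
The tail $f$ couples all data to each other and to the head. Encodings
which cancel always-on couplings of short range are known
\cite{zhou,huzhou}. Here we must suppress the entire tail, which we do
by making the two values of a qubit agree in their first $p$ multipole
moments. Choose $c_0,\dots,c_{w-1}\in\{0,\pm1\}$ with $c_0c_{w-1}\neq0$
and
\bea
\label{moments}
\sum_{i=0}^{w-1}c_i\,i^l=0\,,\qquad l=0,\dots,p-1\,.
\ea
Such patterns are classical. Prouhet's pattern \cite{prouhet}, defined
by $\sum_ic_iz^i=\prod_{l<p}(1-z^{2^l})$, has $w=2^p$. A much shorter
one follows by counting \cite{bloch}. The $2^w$ subsets of
$\{0,\dots,w-1\}$ have at most $w^{p(p+1)}$ different lists of moments.
For some $w=O(p^2\log p)$, two subsets therefore share a list. We take
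the difference of their indicator functions and delete the outer zeros,
which preserves (\ref{moments}).

A qubit is stored in a {\em block} of $w$ rods whose left ends are
spaced by $s$. For the value $x\in\{0,1\}$, rod $i$ has length 2 if
$c_i=2x-1$, and length 1 otherwise. Let $K\geq2$. At a distance
$d>Kws+1$ from the block, the two values produce almost the same field:
\bea
\label{dark}
\Big|\sum_ic_if(d+is)\Big|\leq2wK^{-p}\sup|f|\,.
\ea
To see this, expand $f$ about $d$ in a disk of radius $Kws$. The orders
below $p$ cancel by (\ref{moments}), and order $l$ contributes at most
$wK^{-l}\sup|f|$ by Cauchy's estimate. The same holds on the other side
of the block.

We lay out $k$ blocks separated by $3Kws$ up spins. For each branch and
each step, we call the block closest to the head the {\em home} block.
The energy is quadratic in the occupation numbers. Applying (\ref{dark})
to each of the other blocks in turn therefore gives
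\bea
\label{energy}
E_S=E_{S^0}+\sum_{q\neq{\rm home}}{\cal E}_qx_q+O(n^2K^{-p})\,.
\ea
Here $S^0$ is $S$ with these blocks reset to 0, and ${\cal E}_q$ is the
energy difference between the two values of block $q$ alone in the
chain. Dropping the last term in (\ref{rwa}) costs $O(n^2K^{-p}T)$ over
the whole schedule.

After that, a wanted flip has at most two frequencies, one for each
value of the home block. We have shown how to perform it for both. Each
such {\em step} takes a time $O(1/\Omega)$ and has an error
$O(n\Omega)$. It permutes the configurations in $\cal C$ and attaches
known phases. These depend on the head and the home block, apart from
single-qubit phases generated by the ${\cal E}_q$.

{\em Quantum gates}\quad
Between operations, the head is parked at a {\em station}, located $s/2$
outside either end of a block. There, the value of the block shifts the
frequencies of the head by at least
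\bea
\label{read}
f(s/2)\Big[1-\sum_{l=3,5,\dots}l^{-\alpha}-o(1)\Big]
\geq\frac{f(s/2)}2\,,
\ea
since $c_0c_{w-1}\neq0$ and the sum is below $\pi^2/8-1<1/4$. This shift
is independent of $n$. It is also much smaller than the separations
found for type (a). Consequently, the first flip which unparks the value
$v$ can be made selective for $x=1$ alone.

This allows us to load a qubit into the register. We unpark the branch
$(v,x=1)$, send the head through the block while rewriting it to $x=0$,
bring the head back, and park it with an unoccupied value $v'$.
Meanwhile, all other branches stay parked. We load the first qubit with
$v=0$, $v'=1$. We load a second one with $v'=v+2$, for $v=0$ and then
$v=1$. The reversed sequences unload the qubits.

To reach a neighboring station, we unpark, walk, and park each occupied
value $v$ in turn. An empty gap between blocks can be crossed for
arbitrary data. To cross a block, we load its qubit, pass the rods of
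the known pattern $x=0$, and unload the qubit from the other side. If
the register is empty at the start, either crossing leaves only known
single-qubit phases.

For a gate on the qubits $q$ and $q+1$, we load $q$, cross the gap, and
load $q+1$. Resonant segments on $v\leftrightarrow v+1$ rotate these two
levels about any equatorial axis. A bounded number of such Givens
rotations yields any element of $SU(4)$. We pad them with $\Gamma=0$ to
a fixed duration $O(1/\Omega)$, and then reverse the loading. Apart from
the chosen element of $SU(4)$, the two qubits only acquire diagonal
unitaries before and after it. These are known in advance and are
absorbed into that choice. Known phases on the other qubits are absorbed
into their next gates, and those remaining at the end do not affect the
measurement.

Each crossing and each gate takes $O(Kw)$ steps. A gate between distant
qubits is performed by swapping one of them along the chain and back,
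which takes $O(kKw)=O(n)$ steps.

{\em Initial state}\quad
It remains to create the head and the blocks from the aligned state. We
place the first block at site $2gs$. We choose $n=O(kKw)$ such that
$n\geq g^2s$ and all sites to be used lie in the left half.

The Hamiltonian commutes with the reflection $R$, so no pulse can prefer
one end. We use an interaction blockade \cite{lukin} to excite exactly
one of them. Take ${\cal C}=\{\emptyset,\{1\},\{n\},\{1,n\}\}$ and regard
the flips of both end spins as wanted. Their frequencies are
$(1+\tau)/2+o(1)$, and all others are below $1/4$ or above $3/4$, so the
pulse is selective. We drive the first end flip resonantly with an
amplitude $\Omega_0$. The second one is then detuned by $f(n-1)$.
First-order perturbation theory in the three symmetric states shows
that, after a time $\pi/(2\sqrt2\,\Omega_0)$, the state is
\bea
\label{mirror}
\frac{1+R}{\sqrt2}\,\ket{\downarrow\uparrow\uparrow\dots\uparrow}\,,
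\ea
up to a phase and an error $O(\Omega_0/f(n-1)+n\Omega_0)$. By symmetry,
it suffices to follow the first term. This increases later errors by at
most a factor $\sqrt2$.

Next we show that a rod of length 1 can hop from site 1 to site $s$. Any
other rods are assumed to lie beyond $gs/2$ and to be idle or of length
at least 4. Its edges at $j\geq2$ have the frequencies
$|\tau_m-b(j)|+o(1)$ with $m=1,2$. For the wanted class 1, these lie in
$[\tau/2,\tau]$ up to $o(1)$. All higher classes, on any rod, lie
strictly between 0 and $\tau/2$, because (\ref{f1}) implies
$\tau_2<\tau/2$ and $b(j)\leq\tau_2/2$ for $j\geq3$. The slope
$b(j)-b(j+1)=f(j)/2$ separates the two ends of the rod, since everything
else contributes a slope $o(s^{-\alpha})$. The value
$b(j)\geq b(s+1)=\Theta(s^{1-\alpha})$ separates it from the idle rods,
which now have $\varphi=o(s^{1-\alpha})$.

Site 1 always has $\omega\geq(1-\tau)/2-o(1)>1/3$, and the sites which
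are not edges have $\omega>1/2$. The only wanted flip not yet covered is
$\{1,2\}\to\{2\}$. Its frequency $(1-\tau)/2+o(1)$ lies strictly between
$1/4$ and $1/2$, so it is selective as well.

The first rod has no competitors, and the slope of $b$ dominates that of
the far end up to site $gs$. We move it there and grow it to length 4.
A further down spin can now be created at site 1 without affecting site
$n$. Indeed, each down spin in the left half is closer to site 1. The
rod at $gs$ thus splits the two end frequencies by at least a constant
times $(gs)^{-\alpha}$, which exceeds $f(n-1)$ by a large factor. All
other frequencies are below $1/4$ or above $3/4-o(1)$.

We create this second rod and move it to site $s$. Then the long rod
hops towards it until the gap is $g$. These flips are selective because
no other rod has class-4 edges, and the short rod and the near end
produce slopes of the same sign. This completes the head, which we park
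at site $gs$.

Each further rod is created at site 1 and moved to site $s$. The head
fetches it, takes it to its place, passes it by a backward relay which
also sets its length, and returns to park at $gs$. We fill the blocks
from right to left with the pattern $x=0$. This takes $O(n^2)$ steps,
after which the head walks to the first station.

{\em Resources}\quad
With $g$ fixed, all the frequency separations above are bounded below by
one constant $\Delta$. The schedule has $N=O(n^2+nG)$ steps, and its
total error is
\bea
O\left(Nn\Omega+n^2K^{-p}T+\frac{\Omega_0}{f(n-1)}+n\Omega_0\right).
\ea
We choose $\Omega=\eta\epsilon/(nN)$ and $\Omega_0=\eta\epsilon f(n-1)$,
with a small constant $\eta$ which also ensures
$\Gamma\leq\Gamma_{\max}$. Then $T=O(N/\Omega+1/\Omega_0)$, as stated in
(\ref{main}). The total error is below $\epsilon$ provided that
\bea
K^p\geq n^2T/(\eta\epsilon)\,,
\ea
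and the right-hand side is polynomial in $M$, $K$, and $w$.

For the short pattern, we take $K=2$ and $p=O(\log M)$, which gives $n$
as in (\ref{main}). Searching for this pattern takes a time $2^{O(w)}$.
For Prouhet's pattern, we take $K=w=2^p$, so that
$p=O(\sqrt{\log M})$ suffices. In both cases, all pulse parameters
follow from sums of $f$ over known configurations and from $4\times4$
matrices, evaluated to inverse polynomial precision.

For the electrons ($\alpha=3$), the time is $k^3G^2/\epsilon$ up to
logarithmic factors. Since $k$ qubits need at least $k$ spins, the chain
length is optimal up to such factors. A bound on $|\dot\Gamma|$, as
allowed for in \cite{werner}, can be met as well. Smoothing each jump of
$\Gamma$ over a unit time adds only an error $O(n\Omega)$ per step and
gives $|\dot\Gamma|=O(\Omega+\Omega_0)$.

{\em Read-out scheme}\quad
The ideal final state is $(1+R)\ket{\psi}/\sqrt2$, where all down spins
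of $\ket{\psi}$ lie in the left half. The two terms have disjoint
supports. A measurement of the $\sigma^z_j$ therefore shows the blocks
or their mirror image, and the first rod of each block reveals its
value. A norm error $\epsilon$ changes the outcome distribution by at
most $\epsilon$ in total variation. This completes the proof.

Conversely, a quantum computer simulates (\ref{H}) efficiently by
product formulas \cite{lloyd96}. Predicting the outcome for a given
schedule, as a promise problem, is thus BQP-complete for each admissible
$f$.

The tail is essential here. The rod lengths can be read from the bond
variables $\sigma^z_j\sigma^z_{j+1}$ alone. If $f(r)=0$ for $r\geq2$,
these variables and $H(t)$ are quadratic in Jordan-Wigner fermions, and
the initial state is a sum of two Gaussian states of opposite parity.
The outcomes can then be sampled classically in polynomial time for
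every schedule \cite{terhal}.

{\em Disorder and decoherence}\quad
Our result concerns the Hamiltonian (\ref{H}) and the scaling of the
resources. We have not optimized or evaluated the constant $g$. The
prefactors in (\ref{main}) contain high powers of it, so the
construction is not a proposal for present-day experiments. It is also
not fault tolerant. Disorder, a residual tunneling rate, or a coupling
to the environment of total norm $\gamma$ adds an error of at most
$\gamma T$, and we guarantee nothing beyond this bound. Corrections to
the two-level description of the double wells lie outside the model, as
they do in \cite{mostame}.

{\em Summary}\quad
A uniform Ising chain with a power-law tail and one time-dependent
transverse field runs arbitrary quantum circuits, with a polylogarithmic
overhead in the number of spins. In the model of \cite{mostame}, with
the double wells turned across the chain, the film thickness is
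therefore a universal control. Through product formulas \cite{lloyd96},
the same chain can simulate the dynamics of any local spin model in any
dimension to any accuracy. This includes the nearest-neighbor Ising
chain, which a direct analogue reproduces only up to its Coulomb tail.

Compared with \cite{werner}, no static patterning remains, the couplings
are fixed, and both the number of spins and the running time scale with
lower powers. Whether the time can be made nearly linear in $G$, and
whether the constants can be brought into the experimental range, remain
open questions.

\end{document}
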